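\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sm}{\mathcal Sm}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\Oh}{\mathcal O}
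\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title{A universality theorem for the equivariant algebraic cobordism spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The universality theorem of Panin, Pimenov and R\"ondigs is extended to actions of linearly reductive groups and to non-commutative ring spectra. Let $G$ be a linearly reductive group over a field $k$ whose irreducible representations have dimension at most $d\le\infty$. For any monoid $E$ in the genuine equivariant motivic stable homotopy category $\SH^G(k)$, monoid homomorphisms $\MGL\to E$ are shown to correspond bijectively to multiplicative systems of commuting invertible Thom classes for bundles of rank at most $d$. For diagonalizable $G$ such a system is a single class. The theorem holds over equivariant base schemes as well. For every $k$ and $G$ we determine the least rank for which it is true.
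\end{abstract}

\section{Introduction}

A homomorphism from the complex cobordism spectrum to a commutative ring spectrum amounts to a single cohomology class, the Thom class of the universal line bundle \cite{Q}. Panin, Pimenov and R\"ondigs \cite{PPR} proved the same for Voevodsky's spectrum $\MGL$ over a field; the statement goes back to Vezzosi \cite{Vez}. It has since been established over noetherian schemes of finite dimension \cite[Thm.~3.1]{NSO} and, without $\Aff^1$-invariance, over derived schemes \cite[Thm.~7.5]{AHI}. In all these results the target is commutative and no group acts.

For a linearly reductive group $G$, Hoyois \cite{H} constructed the genuine equivariant category $\SH^G$. It contains a cobordism spectrum $\MGL$, introduced by Khan and Ravi \cite{KR} and studied for abelian groups by Allen and Piessevaux \cite{AP}. The usual proof of universality rests on the projective bundle theorem and the splitting principle. For non-abelian $G$ both fail, since the projective space of a representation need not have a fixed point. The same difficulty occurs in topology. There Okonek \cite{O} showed that equivariant cobordism is initial among cohomology theories with Thom classes for bundles of \emph{all} ranks. The classification of ring maps by one class, due to Cole, Greenlees and Kriz \cite{CGK} with a correction by Groenjes \cite{Gro}, concerns \emph{abelian} groups.

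An \emph{orientation of level $d$} is a multiplicative system of commuting invertible Thom classes for equivariant bundles of rank at most $d$ (Definition~\ref{orientation}).

\begin{thm}\label{intro}
Let $G$ be a linearly reductive affine algebraic group over a field $k$, and let $d\le\infty$ be the supremum of the dimensions of its irreducible representations. For every monoid $E$ in the homotopy category of $\SH^G(k)$, commutative or not, the monoid homomorphisms $\MGL\to E$ correspond bijectively to the orientations of $E$ of level $d$. If $k$ is algebraically closed, no smaller level has this property.
\end{thm}

For trivial $G$ and commutative $E$ this is the theorem of \cite{PPR}. Theorem~\ref{main} gives the precise form over a base, and Theorem~\ref{least} finds the least level over an arbitrary field. We work in the $\Aff^1$-invariant theory throughout.

The main task is to construct Thom classes in ranks above $d$. We glue them from the fixed loci of an auxiliary torus acting on Grassmannians. This method goes back to Chang and Skjelbred \cite{CS} and to Atiyah and Bott \cite{AB}. Harada, Henriques and Holm \cite{HHH} developed it for generalized cohomology, assuming that the normal bundles are orientable and have regular, relatively prime Euler classes. Our normal bundles may have rank greater than $d$, so their orientability is part of what has to be proved. Theorem~\ref{regular} removes this circularity: Thom classes for line bundles alone imply regularity in \emph{twisted} cohomology. One step of its proof is the familiar argument with the class of the diagonal, as in \cite{ES}. For regularity results in the cobordism theories themselves, see \cite{Sch,AP}.

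\subsection{Preliminaries}

We use the setting of \cite{H}. Let $B$ be a noetherian affine scheme and $G$ a flat affine group scheme of finite type over $B$. Assume that $G$ is linearly reductive, meaning that taking invariants is exact, and that every coherent $G$-module is a quotient of a locally free one of finite rank. Let $S$ be a $G$-quasi-projective $B$-scheme, and $\Sm$ the category of smooth $G$-quasi-projective $S$-schemes. Maps and bundles are equivariant, and products are taken over $S$. Every $Y\in\Sm$ carries an affine bundle, that is, a vector bundle torsor, whose total space is affine \cite[Prop.~2.20]{H}. Over an affine $Y$, exact sequences of vector bundles split and affine bundles have sections.

\begin{defn}
A \emph{generating family} is a countable family $\V$ of vector bundles of constant rank on $S$, containing $\Oh$, such that every vector bundle on an affine $Y\in\Sm$ is a summand of a finite sum of members of $\V$.
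\end{defn}

The characters of a diagonalizable group form a generating family. So do the irreducible representations of any $G$ if $B$ is the spectrum of a field. Indeed, in both cases the $G$-module of sections of a bundle is a quotient of a sum of members of the family. We assume that a generating family $\V$ is given, and choose a sequence $V_1,V_2,\dots$ of its members in which each occurs infinitely often. Put $U_m=V_1\oplus\dots\oplus V_m$ and $u_m=\rk U_m$.

A \emph{space} is a presheaf of $\infty$-groupoids on $\Sm$. Let $\Vect_n$ be the space of vector bundles of rank $n$, with universal bundle $\T(n)$, and put $\Pic=\Vect_1$. For a space $X$ put $\SH(X)=\lim_{Y\to X}\SH^G(Y)$, where $Y\in\Sm$. A \emph{twist} on $X$ is an invertible object of $\SH(X)$. We write twists additively and usually omit pull-backs. A vector bundle $W$ also stands for its Thom sphere, and $\overline W=W-\Oh^{\rk W}$. For a twist $\xi$ and $E\in\SH^G(S)$ put
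\[
X^\xi=\colim_{Y\to X}\,(Y\to S)_\sharp\,\xi,\qquad E^q(X;\xi)=[X^\xi,E[q]].
\]
Thus $E^0(X;\overline W)=E^{2n,n}(\Th(W))$ if $W$ has rank $n$. The zero section induces the \emph{Euler map} $a_W$, which lies in a long exact sequence
\begin{equation}\label{euler}
\cdots\to E^q(X;\xi+W)\xrightarrow{a_W}E^q(X;\xi)\to E^q(W\smallsetminus0;\xi)\to\cdots.
\end{equation}
Euler maps commute with pull-backs, and $a_{W\oplus W'}=a_Wa_{W'}=a_{W'}a_W$. We need three standard consequences of homotopy invariance, gluing, purity and ambidexterity \cite[Thms.~1.1, 1.3, 1.5]{H}. None of them requires an orientation.

\begin{itemize}
\item[(P1)] Pull-back to an affine bundle is fully faithful on $\SH$ and bijective on $E^*(-;\xi)$. Passing to the bundle of splittings, an exact sequence $0\to W'\to W\to W''\to0$ identifies the twists $W$ and $W'+W''$.
\item[(P2)] Let $i\colon Z\to X$ be a closed immersion of spaces smooth over a space $Y$, with normal bundle $N$. There is a long exact sequence
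\[
\cdots\to E^q(Z;\xi+N)\xrightarrow{i_!}E^q(X;\xi)\to E^q(X\smallsetminus Z;\xi)\to\cdots,
\]
and $i^*i_!=a_N$. If $Z$ is the transversal zero locus of a section of $W$, then $i_!i^*=a_W$.
\item[(P3)] A smooth projective map $\pi\colon X\to Y$ with tangent bundle $T_\pi$ has a push-forward $\pi_!\colon E^*(X;\xi-T_\pi)\to E^*(Y;\xi)$, compatible with base change. If $s$ is a section of $\pi$, then $\pi_!s_!$ is bijective.
\end{itemize}

Here a map of spaces over $Y$ has a geometric property if it is a map in $\Sm$ with that property after every base change to an object of $\Sm$. The sequence in (P2) comes from the gluing triangle and purity. The map in (P3) comes from $1\to\pi_*1\simeq\pi_\sharp\Sigma^{-T_\pi}1$, and the last assertion holds because $1\to\pi_*1\to\pi_*s_*1$ is the identity. These functors and transformations commute with base change in $Y$, so they pass from schemes to the limit $\SH(Y)$.

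\subsection{Oriented ring spectra}

A \emph{ring spectrum} is a monoid $E$ in the homotopy category of $\SH^G(S)$. It has associative products $E^p(X;\xi)\times E^q(X;\zeta)\to E^{p+q}(X;\xi+\zeta)$. A class in $E^0(X;\xi)$ is \emph{invertible} if it has a two-sided inverse in $E^0(X;-\xi)$. Equivalently, left and right multiplication by it are equivalences $\xi\wedge E\to E$ in $\SH(X)$. So invertibility can be tested on the schemes $Y\to X$. On a scheme it can be tested on an affine bundle or on the strata of a finite stratification \cite[Thm.~1.1(8),(9)]{H}.

\begin{defn}\label{orientation}
Let $1\le d\le\infty$. An \emph{orientation of level $d$} of $E$ consists of classes $th_n\in E^{2n,n}(\Th(\T(n)))$ for the integers $1\le n\le d$, subject to the conditions below. Here $th(W)\in E^0(X;\overline W)$ is the pull-back of $th_n$ for a bundle $W$ of rank $n$ on a space $X$, and $th(0)=1$.
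\begin{itemize}
\item[(a)] Each $th_n$ is invertible, and $th(\Oh)=1$.
\item[(b)] $th(W\oplus W')=th(W)\,th(W')$ if $\rk W+\rk W'\le d$.
\item[(c)] $th(W)\,th(W')=th(W')\,th(W)$ if $\rk W\le d$ and $\rk W'\le d$.
\end{itemize}
\end{defn}

\begin{rem}\label{signs}
The class $th(\Oh)=1$ is invariant under each automorphism $u$ of $\Oh$. So the corresponding automorphism $\langle u\rangle$ of the sphere spectrum acts trivially on $E$. The switch of two trivial line bundles is $\langle-1\rangle$, hence the order of trivial summands in a twist is immaterial. By (a) and (c), the switch of $\overline W+\overline W$ also acts trivially on $E$. Products of Thom classes and their inverses may therefore be reordered and cancelled without signs.

By (P1), condition (b) extends to short exact sequences. Condition (c) is automatic if $E$ is commutative, and follows from (b) if $d=\infty$. That a Thom class for line bundles is not by itself enough for associative targets is noted in \cite[\S7]{AHI}.
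\end{rem}

\section{Oriented ring spectra and equivariant Grassmannians}

In Subsections~\ref{s:euler}, \ref{s:grass} and \ref{s:coh}, $E$ is a ring spectrum with an invertible class $th_1\in E^0(\Pic;\overline{\T(1)})$. Nothing is assumed about bundles of higher rank.

\subsection{Regularity of Euler maps}\label{s:euler}

Let $Y$ be a space and let $L_1,\dots,L_m$ be the universal line bundles on $Y\times\Pic^m$. Call a twist on this space \emph{admissible} if it is an integral combination of bundles $W\otimes L_1^{w_1}\otimes\dots\otimes L_m^{w_m}$, with $W$ a bundle on $Y$ and $w_i\in\mathbb Z$. For $m=1$ write $L=L_1$.

If $N$ is a bundle on $Y$, a nowhere vanishing section of $N\otimes L$ is an embedding $L^{-1}\to N$. So the complement of the zero section in $N\otimes L$ is $\Pro(N)$, and its projection $g\colon\Pro(N)\to Y\times\Pic$ classifies $\Oh(1)$.

\begin{thm}\label{regular}
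For every bundle $N$ on $Y$ and every admissible twist $\xi$, the map
\[
g^*\colon E^*(Y\times\Pic;\xi)\to E^*(\Pro(N);\xi)
\]
is surjective. Equivalently, by \eqref{euler}, the Euler map $a_{N\otimes L}$ with target $E^*(Y\times\Pic;\xi)$ is injective.
\end{thm}

\begin{proof}
For a twist $\xi$ on $Y\times\Pic$, let $\xi_1,\xi_2$ be its two pull-backs to $Y\times\Pic^2$. Call $\xi$ \emph{flexible} if there is a class
\[
\theta\in E^0(Y\times\Pic^2;\xi_1-\xi_2)
\]
whose restriction to the diagonal is invertible. Flexible twists are closed under sums (multiply the classes), negatives (exchange the factors), base change in $Y$, and substitution of $L^w$ for $L$. Twists pulled back from $Y$ are flexible. So is every line bundle $\ell$ on $Y\times\Pic$, with $\theta=th(\ell_1)th(\ell_2)^{-1}$.

If $\xi$ is flexible and $\sigma$ is a section of $p\colon Y\times\Pic\to Y$, then
\begin{equation}\label{section}
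\sigma^*\colon E^*(Y\times\Pic;\xi)\to E^*(Y;\sigma^*\xi)\quad\text{is surjective.}
\end{equation}
Indeed, inserting $\sigma$ in the second variable of $\theta$ gives a class $\theta'$ with twist $\xi-p^*\sigma^*\xi$. The map $x\mapsto\sigma^*(\theta'\cdot p^*x)$ is multiplication by an invertible class.

We prove the following by induction on $n$, for all $Y$ and all $N$ of rank $n$.
\begin{itemize}
\item[$(\mathrm A_n)$] The map $g^*$ is surjective for every flexible $\xi$.
\item[$(\mathrm B_n)$] The twist $N\otimes L$ is flexible.
\end{itemize}
Both are trivial for $n=0$. They imply the theorem, since the statements $(\mathrm B_n)$ make every admissible twist flexible.

\emph{$(\mathrm B_{n-1})$ implies $(\mathrm A_n)$.} Put $P=\Pro(N)$ and $Q=N/\Oh(-1)$. Let $\pi\colon P\times\Pic\to Y\times\Pic$ be the projection, so that $T_\pi=Q\otimes\Oh(1)$. Its base change along $g$ is $p_2\colon P\times_YP\to P$. Let $g'\colon P\times_YP\to P\times\Pic$ be the induced map. The bundle $g'^*(Q\otimes L)=\Hom(p_2^*\Oh(-1),p_1^*Q)$ has a canonical section, whose transversal zero locus is the diagonal $\Delta$.

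By $(\mathrm B_{n-1})$ the twist $\xi'=\xi-T_\pi+Q\otimes L$ on $P\times\Pic$ is flexible, with base $P$. For $z\in E^*(P\times\Pic;\xi')$, properties (P3) and (P2) give
\[
g^*\pi_!(a_{Q\otimes L}\,z)=p_{2!}\bigl(a_{g'^*(Q\otimes L)}\,g'^*z\bigr)=p_{2!}\Delta_!\,(g'\Delta)^*z.
\]
The map $g'\Delta$ is a section of $P\times\Pic\to P$, so $(g'\Delta)^*$ is surjective by \eqref{section}. The map $p_{2!}\Delta_!$ is bijective. Hence $g^*$ is surjective.

\emph{$(\mathrm A_n)$ implies $(\mathrm B_n)$.} Take $Y'=Y\times\Pic$ as the base, and call its universal line bundle $L'$. On $Y'\times\Pic$ put $\ell=L'^{-1}\otimes L$ and $\zeta=-(N\otimes L')$, and abbreviate $H(\eta)=E^*(Y'\times\Pic;\zeta+\eta)$. The composite
\[
H(N\otimes L+\ell)\xrightarrow{a_{N\otimes L}}H(\ell)\xrightarrow{a_\ell}H(0)
\]
is injective. For the first arrow this is $(\mathrm A_n)$, because $\zeta+\ell$ is flexible. For the second it follows from \eqref{euler} and \eqref{section}, because $\ell\smallsetminus0$ is the diagonal section $L=L'$.

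Euler maps commute, so $a_\ell\colon H(N\otimes L+\ell)\to H(N\otimes L)$ is injective as well. By \eqref{euler}, restriction to the diagonal
\[
E^0(Y\times\Pic^2;N\otimes L-N\otimes L')\to E^0(Y\times\Pic;0)
\]
is surjective. A preimage of $1$ shows that $N\otimes L$ is flexible.
\end{proof}

\begin{cor}\label{coprime}
Let $N_{ij}$, $1\le i<j\le m$, be bundles on $Y$, and let $a_{ij}$ be the Euler map of $N_{ij}\otimes L_i^{-1}\otimes L_j$. In the cohomology of $Y\times\Pic^m$ with admissible twists, each $a_{ij}$ is injective. A class which lies in the image of every $a_{ij}$ lies in the image of $\prod_{i<j}a_{ij}$.
\end{cor}

\begin{proof}
An automorphism of $\Pic^m$ turns $L_i^{-1}\otimes L_j$ into one of the universal bundles. So injectivity follows from Theorem~\ref{regular} over $Y\times\Pic^{m-1}$.

The complement $Z_{kl}$ of the zero section in $N_{kl}\otimes L_k^{-1}\otimes L_l$ is $\Pro(N_{kl})\times\Pic^{m-1}$, with $L_l=L_k\otimes\Oh(1)$. Admissible twists restrict to admissible twists. If $(i,j)\ne(k,l)$, then $L_i^{-1}\otimes L_j$ restricts to a power of $\Oh(1)$ times the quotient of two \emph{distinct} universal bundles. Thus $a_{ij}$ is injective on $Z_{kl}$ too.

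Now let $x=ay$, where $a$ is a product of some $a_{ij}$ with $(i,j)\neq(k,l)$, and suppose that $x$ is in the image of $a_{kl}$. Then $x$ vanishes on $Z_{kl}$, and hence so does $y$. By \eqref{euler}, $y$ is in the image of $a_{kl}$. Induction on the number of factors finishes the proof.
\end{proof}

\subsection{Cohomology of Grassmann bundles}\label{s:grass}

Let $A=(A_1,\dots,A_m)$ be a list of bundles on a space $Y$. Put $\tilde A_i=A_i\otimes L_i$, and let
\[
X=X_n(A)=\Gr_n(\tilde A_1\oplus\dots\oplus\tilde A_m)\to Y\times\Pic^m
\]
be the Grassmann bundle, with tautological subbundle $\T$. For each tuple $\nu=(n_1,\dots,n_m)$ with $0\le n_i\le\rk A_i$ and $\sum n_i=n$, it contains the \emph{vertex}
\[
F_\nu=\prod_i\Gr_{n_i}(\tilde A_i)
\]
and, for $i<j$, the \emph{edge}
\[
F_\nu^{ij}=\Gr_{n_i+n_j}(\tilde A_i\oplus\tilde A_j)\times\prod_{l\ne i,j}\Gr_{n_l}(\tilde A_l).
\]
These products are taken over $Y\times\Pic^m$. The edge $F^{ij}_\nu$ contains the vertices whose tuples agree with $\nu$ outside $\{i,j\}$. Let $\T_i$ and $\Q_i$ be the tautological subbundle and quotient on $\Gr_{n_i}(\tilde A_i)$. Order the tuples lexicographically.

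\begin{thm}\label{gkm}
Let $\xi=\T+\zeta$, where $\zeta$ is an integral combination of bundles on $Y$.
\begin{itemize}
\item[\rm(1)] The restriction $E^*(X;\xi)\to\prod_\nu E^*(F_\nu;\xi)$ is injective.
\item[\rm(2)] A family $(x_\nu)$ lies in its image if and only if every edge carries a class which restricts to the given classes on the vertices in that edge.
\item[\rm(3)] The restriction to the first vertex is surjective.
\end{itemize}
\end{thm}

\begin{proof}
Let $C_\nu\subset X$ be the Schubert stratum on which $\T\cap(\tilde A_1\oplus\dots\oplus\tilde A_i)$ is a subbundle of rank $n_1+\dots+n_i$ for all $i$. It is smooth over $Y\times\Pic^m$. By semicontinuity, the unions $X_{<\nu}\subset X_{\le\nu}$ of the strata with index $<\nu$ and $\le\nu$ are open. Passing to the associated graded of $\T$ defines a tower of affine bundles $C_\nu\to F_\nu$, and the inclusion of $F_\nu$ is a section.

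The normal bundle $N_\nu$ of $C_\nu$ is the quotient of $\Hom(\T,(\bigoplus\tilde A_i)/\T)$ by the maps preserving the filtrations. Its associated graded is the pull-back of
\[
\bigoplus_{i<j}\Hom(\T_i,\Q_j).
\]
By (P1), restriction from $C_\nu$ to $F_\nu$ is therefore bijective for the twists $\xi$ and $\xi+N_\nu$.

We have $F_\nu=Y_\nu\times\Pic^m$, where $Y_\nu$ is the product of the $\Gr_{n_i}(A_i)$ over $Y$. On it $\xi$ is admissible, and $\Hom(\T_i,\Q_j)=N_{ij}\otimes L_i^{-1}\otimes L_j$ for a bundle $N_{ij}$ on $Y_\nu$. So Corollary~\ref{coprime} applies, and $a_{N_\nu}=\prod a_{ij}$ is injective. By (P2) we obtain short exact sequences
\[
0\to E^*(F_\nu;\xi+N_\nu)\to E^*(X_{\le\nu};\xi)\to E^*(X_{<\nu};\xi)\to0,
\]
in which the first map followed by restriction to $F_\nu$ is $a_{N_\nu}$. By induction, a class on $X_{\le\nu}$ is determined by its restrictions to the vertices, and it extends to $X$. This proves (1) and (3), and also the following statement.
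\begin{itemize}
\item[$(*)$] A class on $F_\nu$ extends to a class on $X$ vanishing on all earlier vertices if and only if it lies in the image of $a_{N_\nu}$.
\end{itemize}

The condition in (2) is clearly necessary. Suppose that a family satisfies it, and let $x_\nu$ be its first non-zero entry. The edge $F^{ij}_\nu$ is itself a Grassmann bundle of the kind under consideration, for the list $(A_i,A_j)$, with the other factors absorbed into $Y$ and the other $\T_l$ into $\zeta$. Applying $(*)$ to this edge shows that $x_\nu$ lies in the image of $a_{ij}$. By Corollary~\ref{coprime} it lies in the image of $a_{N_\nu}$. By $(*)$ for $X$, we can subtract the restrictions of a global class so that all entries up to and including $x_\nu$ vanish. The new family still satisfies the condition, and (2) follows by induction.
\end{proof}

\begin{cor}\label{onto}
Let $A,A'$ be bundles on $Y$ and let $\zeta$ be as above. The embeddings
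\[
\Gr_n(A)\to\Gr_n(A\oplus A'),\qquad \Gr_n(A)\to\Gr_{n+\rk A'}(A\oplus A'),
\]
given by $W\mapsto W\oplus0$ and $W\mapsto W\oplus A'$, induce surjections on $E^*(-;\T+\zeta)$.
\end{cor}

\begin{proof}
We may assume $n\le\rk A$. Use the list $(A',A)$ in the first case and $(A,A')$ in the second. In both cases the first vertex is $\Gr_n(A)\times\Pic^2$. Restriction from $X$ to this vertex is surjective. Further restriction to $\Gr_n(A)$, by trivializing $L_1$ and $L_2$, is surjective by Theorem~\ref{regular} with $N=\Oh$, applied twice. The composite factors through the map in question.
\end{proof}

\subsection{The ring spectrum representing equivariant cobordism}

Let $K$ be the objectwise group completion of the space of all vector bundles under direct sum, and $K^\circ$ its part of rank zero. The Thom sphere construction extends to $K$, so a map $\alpha\colon X\to K^\circ$ defines a twist on $X$. Following \cite[\S16]{BH}, \cite{KR} and \cite[\S3]{AP}, the spectrum $\MGL$ is the Thom spectrum of the tautological twist on $K^\circ$, with the commutative multiplication induced by addition. Lemma~\ref{affine} shows that it does not matter which version of connective $K$-theory is used, as they agree on affine schemes.

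Each $\alpha$ has a canonical class $u(\alpha)\in\MGL^0(X;\alpha)$. These classes are natural and satisfy $u(0)=1$ and $u(\alpha+\alpha')=u(\alpha)u(\alpha')$. In particular $th^{\MGL}(W)=u(\overline W)$ is an orientation of level $\infty$.

We recall the Grassmannian model, with a proof adapted from the non-equivariant ones in \cite{BH,AHI}.

\begin{lem}\label{affine}
The spectrum $X^\xi$ is the colimit of the $Y^\xi$ over the affine $Y\to X$. A map $X'\to X$ induces an equivalence $X'^{\,\xi}\to X^\xi$ if its base change to each affine $Y\to X$ does. It also does so if $X'(Y)\to X(Y)$ is acyclic for each affine $Y$.
\end{lem}

\begin{proof}
Let $X_a$ be the colimit in spaces of the affine $Y\to X$. The functor $X\mapsto X_a$ preserves colimits, so for the first assertion we may take $X\in\Sm$. Choose an affine bundle over $X$ with affine total space. It has a section over every affine $Y\to X$, so $X_a$ is the colimit of its \v Cech nerve. All terms of the nerve are affine bundles over $X$, and (P1) applies.

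The second assertion follows, because $X'\times_XX_a\to X'$ is an equivalence on affine schemes. For the third, $X'^{\,\xi}$ is the colimit of the $Y^\xi$ over affine $Y\to X$, weighted by the unreduced suspension spectra of the fibres of $X'(Y)\to X(Y)$. If the fibres are acyclic, this weight is the constant sphere spectrum.
\end{proof}

Put $\Gamma_m=\Gr_{u_m}(U_m\oplus U_m)$ and $\alpha_m=\T-U_m$. Embed $\Gamma_m$ in $\Gamma_{m+1}$ by adding to a subbundle the summand $V_{m+1}$ of the first copy of $U_{m+1}$.

\begin{lem}\label{model}
For every twist $\xi$ on $\Vect_n$ one has $\Vect_n^\xi=\colim_m\Gr_n(U_m)^\xi$. The classes $u(\alpha_m)$ induce an equivalence $\colim_m\Gamma_m^{\alpha_m}\to\MGL$.
\end{lem}

\begin{proof}
Let $W$ be a bundle of rank $n$ on an affine $Y$. The base change of $\Gr_n(U_m)\to\Vect_n$ to $Y$ is the scheme $I_m$ of subbundle embeddings $W\to U_m$. For some $m'>m$ there is an embedding $e$ of $W$ in $V_{m+1}\oplus\dots\oplus V_{m'}$. The formula $(1-t)f+te$ is a homotopy over $Y$ from $I_m\to I_{m'}$ to a constant map. Hence $\colim I_m^\xi=Y^\xi$, and Lemma~\ref{affine} gives the first assertion. The same proof works with a fixed bundle added to all the $U_m$.

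For affine $Y$, the map $\colim_m\Vect_{u_m}(Y)\to K^\circ(Y)$, $W\mapsto W-U_m$, is acyclic by the group completion theorem \cite{RW}, since the sequence $(V_i)$ is cofinal. By Lemma~\ref{affine} and the first assertion,
\[
\MGL=\colim_m\Vect_{u_m}^{\T-U_m}=\colim_m\colim_l\Gr_{u_m}(U_m\oplus U_l)^{\T-U_m}.
\]
The diagonal $l=m$ is cofinal.
\end{proof}

\subsection{Cohomology of the equivariant cobordism spectrum}\label{s:coh}

Each transition map in Lemma~\ref{model} is a composite of embeddings as in Corollary~\ref{onto}. The same is true for a product of two such sequences: change one factor at a time and take the other as the base $Y$. So the towers of cohomology groups have surjective transition maps, and the $\varprojlim^1$-terms of the Milnor sequences vanish. This gives the following.

\begin{clm}\label{limits}
The restriction maps
\begin{align*}
E^*(\Vect_n;\overline\T)&\to\varprojlim E^*(\Gr_n(U_m);\overline\T),\\
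E^*(\Vect_a\times\Vect_b;\overline{\T\boxplus\T})&\to\varprojlim E^*(\Gr_a(U_m)\times\Gr_b(U_m);\overline{\T\boxplus\T}),\\
[\MGL,E]&\to\varprojlim E^0(\Gamma_m;\alpha_m),\\
[\MGL\wedge\MGL,E]&\to\varprojlim E^0(\Gamma_m\times\Gamma_m;\alpha_m\boxplus\alpha_m)
\end{align*}
are bijective. Here $\boxplus$ denotes the external sum.
\end{clm}

\subsection{Extending an orientation}

From now on $E$ is any ring spectrum. In this subsection we assume that the members of $\V$ have rank at most $d$. Orientations can then be described on schemes alone.

\begin{lem}\label{schemes}
Suppose given natural classes $th(W)$ for bundles of rank at most $d$ on objects of $\Sm$, satisfying {\rm(b)}, {\rm(c)} and $th(\Oh)=1$. If $th(V)$ is invertible for each $V\in\V$, then they come from a unique orientation of level $d$.
\end{lem}

\begin{proof}
After passing to an affine bundle, every bundle of rank $n\le d$ on an object of $\Sm$ is pulled back from some $\Gr_n(U_m)$. Stratify this Grassmannian as in the proof of Theorem~\ref{gkm}, with trivial $L_i$. On each stratum
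\[
th(\T)=\prod th(\T_i),\qquad th(\T_i)\,th(\Q_i)=th(V_i).
\]
Commuting factors of an invertible class are invertible. Hence $th(\T)$ is invertible, and so are all the $th(W)$.

By Lemma~\ref{model} and the Milnor sequence there is a class $th_n$ on $\Vect_n$ inducing the given classes on the Grassmannians, and so on all objects of $\Sm$. It is invertible. Now Claim~\ref{limits} applies, and gives uniqueness as well as (b) and (c) for the universal bundles.
\end{proof}

\begin{thm}\label{extend}
If the members of $\V$ have rank at most $d$, then every orientation of level $d$ extends uniquely to an orientation of level $\infty$.
\end{thm}

\begin{proof}
We may assume $d<\infty$. Let $A$ be a finite list of members of $\V$, and take $Y=S$.

\begin{clm}\label{glue}
For every $n$ there is a unique class $t_n(A)\in E^0(X_n(A);\overline\T)$ which restricts to $\prod_i th(\T_i)$ on each vertex.
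\end{clm}

The product is defined since $\rk\T_i\le d$. By Theorem~\ref{gkm} it suffices to find a suitable class on each edge $F_\nu^{ij}$. Let $\T_{ij}$ and $\Q_{ij}$ be the tautological subbundle and quotient on $\Gr_{n_i+n_j}(\tilde A_i\oplus\tilde A_j)$. Their ranks add up to at most $2d$, so one of them has rank at most $d$. Put
\[
s=\begin{cases}
th(\T_{ij})&\text{if }\rk\T_{ij}\le d,\\
th(\tilde A_i)\,th(\tilde A_j)\,th(\Q_{ij})^{-1}&\text{otherwise.}
\end{cases}
\]
In both cases $s$ has twist $\overline{\T_{ij}}$. On a vertex of the edge we have $\T_{ij}=\T_i\oplus\T_j$ and $\Q_{ij}=\Q_i\oplus\Q_j$, and $th(\tilde A_l)=th(\T_l)th(\Q_l)$ for $l=i,j$. So in both cases $s$ restricts to $th(\T_i)th(\T_j)$. By (c), the class $s\prod_{l\ne i,j}th(\T_l)$ has the required restrictions. This proves the Claim.

By uniqueness and (c), the classes $t_n(A)$ are compatible with permutations of the list. The direct sum map
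\[
X_a(A)\times X_b(A')\to X_{a+b}(A,A')
\]
pulls $t_{a+b}(A,A')$ back to $t_a(A)\times t_b(A')$. Indeed, this holds on products of vertices, and Theorem~\ref{gkm}(1) can be applied to each factor in turn.

Now trivialize the $L_i$. We obtain classes on all the Grassmannians $\Gr_n(\bigoplus A_i)$. They are multiplicative and, by the case $b=0$, compatible with inclusions of sublists. Every finite list is a sublist of $(V_1,\dots,V_m)$ for large $m$. By Claim~\ref{limits} these classes come from unique classes $th'_n$ on $\Vect_n$, which satisfy (b) in all ranks.

For $n\le d$, the given class $th(\T)$ on $X_n(A)$ has the restrictions prescribed in Claim~\ref{glue}. So it equals $t_n(A)$, and $th'_n=th_n$. The same argument shows that any extension of the orientation agrees with $th'$ in every rank. Finally $th'$ satisfies (c) by Remark~\ref{signs}, and its classes are invertible by Lemma~\ref{schemes}, applied with level $\infty$.
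\end{proof}

\subsection{The universality theorem}

\begin{thm}[Universality Theorem]\label{main}
Let $1\le d\le\infty$, and suppose that $S$ has a generating family of bundles of rank at most $d$. For every monoid $E$ in the homotopy category of $\SH^G(S)$, the map
\[
\rho_d\colon\varphi\mapsto\bigl(\varphi(th_n^{\MGL})\bigr)_{n\le d}
\]
is a bijection from the monoid homomorphisms $\MGL\to E$ to the orientations of $E$ of level $d$. Its inverse extends an orientation to level $\infty$ and sends it to the unique $\varphi$ such that
\begin{equation}\label{phi}
\varphi(u(\alpha_m))=th(\T)\,th(U_m)^{-1}\in E^0(\Gamma_m;\alpha_m)\quad\text{for all }m.
\end{equation}
\end{thm}

\begin{proof}
A monoid homomorphism carries orientations to orientations. By Theorem~\ref{extend} we may assume $d=\infty$.

A monoid homomorphism inducing $th$ satisfies \eqref{phi}, because $u(\alpha_m)=th^{\MGL}(\T)\,th^{\MGL}(U_m)^{-1}$. By Claim~\ref{limits} it is determined by $th$. So $\rho_\infty$ is injective.

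Conversely, let $th$ be an orientation. For bundles $W,U$ of equal rank put $t(W,U)=th(W)th(U)^{-1}$. These classes are natural, and Remark~\ref{signs} gives
\[
t(W\oplus W',U\oplus U')=t(W,U)\,t(W',U'),\qquad t(U,U)=1.
\]
In particular the right-hand sides of \eqref{phi} are compatible. By Claim~\ref{limits} they define a unique map $\varphi\colon\MGL\to E$.

We claim that
\begin{equation}\label{values}
\varphi(u(W-U))=t(W,U)
\end{equation}
whenever $U,U'$ are finite sums of members of $\V$ and $W\subset U'$ is a subbundle of rank $\rk U$ over some $Y\in\Sm$. Choose $m$ such that $U_m\cong U\oplus U''$ and $U'$ is a summand of $U_m$. Then $U''\oplus W\subset U_m\oplus U_m$ defines a map $Y\to\Gamma_m$. Pulling \eqref{phi} back along it and cancelling $U''$ gives \eqref{values}.

For $W=U=0$, equation \eqref{values} says that $\varphi$ preserves the unit. For $Y=\Gamma_m\times\Gamma_m$ it gives
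\begin{align*}
\varphi(u(\alpha_m)\times u(\alpha_m))&=t(\T\boxplus\T,U_m\oplus U_m)\\
&=t(\T,U_m)\times t(\T,U_m)=\varphi(u(\alpha_m))\times\varphi(u(\alpha_m)).
\end{align*}
By the last bijection of Claim~\ref{limits}, $\varphi$ is multiplicative. For $Y=\Gr_n(U_m)$, $W=\T$ and $U=\Oh^n$, equation \eqref{values} shows that $\varphi(th_n^{\MGL})$ and $th_n$ agree on $\Gr_n(U_m)$. They are therefore equal by Claim~\ref{limits}, and $\rho_\infty(\varphi)=th$.
\end{proof}

\begin{example}
Let $G$ be diagonalizable. Then $d=1$, and by Lemmas~\ref{model} and \ref{schemes} the theorem reads as follows. Monoid homomorphisms $\MGL\to E$ correspond to the classes $th\in E^{2,1}(\Th(\Oh(-1)))$ over $\colim\Pro(U_m)$ with three properties: $th$ restricts to $1$ on the trivial character, it restricts to an invertible class on every character, and its two pull-backs to the square of $\colim\Pro(U_m)$ commute. For trivial $G$ and commutative $E$ only the first condition remains, as in \cite{PPR}.
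\end{example}

\subsection{The least level over a field}

Let $S=B=\Spec k$. For a field extension $k'/k$, let $d(G_{k'})$ be the supremum of the dimensions of the irreducible representations of $G_{k'}$.

\begin{thm}\label{least}
For an integer $d\ge1$ the following are equivalent.
\begin{itemize}
\item[\rm(1)] The map $\rho_d$ is bijective for every ring spectrum $E$.
\item[\rm(2)] The map $\rho_d$ is injective for every commutative ring spectrum $E$.
\item[\rm(3)] There are finite separable extensions $k_1,\dots,k_r$ of $k$, whose degrees have greatest common divisor $1$, such that $d(G_{k_i})\le d$ for all $i$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (3), and let $E$ have an orientation of level $d$. Put $Z=\coprod\Spec k_i$. The transfer $1\to\Sigma^\infty(\Spec k_i)_+$ followed by the projection is the class of the trace form \cite[Thm.~1.9]{H2}. All $\langle u\rangle$ act trivially on $E$, so this class acts as $[k_i:k]$. Hence an integral combination $s\colon1\to\Sigma^\infty Z_+$ of transfers, followed by the projection, acts on $E$ as the identity. For every space $X$ and twist $\xi$, the map $s$ then makes
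\[
E^*(X;\xi)\to E^*(X\times Z;\xi)\rightrightarrows E^*(X\times Z\times Z;\xi)
\]
a split equalizer. By Theorem~\ref{extend}, the orientation extends uniquely to level $\infty$ over each component of $Z$ and of $Z\times Z$. The new classes, their inverses and their relations therefore descend uniquely to $k$. Theorem~\ref{main} with level $\infty$ now gives (1).

Clearly (1) implies (2). For the remaining implication we need the following.

\begin{clm}\label{counter}
Let $p$ be a prime and $k'/k$ a finite separable extension. Suppose that $G_{k'}$ has a representation $V$ of dimension $v>d$ which is irreducible over every finite extension of $k'$ of degree prime to $p$. Then {\rm(2)} fails.
\end{clm}

Base change to $k'$ preserves $\MGL$ and its Thom classes. By adjunction, the direct image of a counterexample over $k'$ is one over $k$. So we may assume $k'=k$.

Taking $G$-fixed points preserves smooth schemes and smooth maps \cite[Prop.~A.8.10]{CGP}. It also preserves products, Nisnevich squares and affine bundles, and it sends $\Th(W)$ over $Y$ to $\Th(W^G)$ over $Y^G$. By the universal property of stabilization it induces a symmetric monoidal functor $\Phi\colon\SH^G(k)\to\SH(k)$ with a right adjoint $\Phi_*$.

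Let $P=\coprod_{0<j<v}\Gr_j(V)^G$. This smooth projective scheme, possibly empty, has a point over a field exactly when $V$ becomes reducible over it. So its closed points have degree divisible by $p$. We use Voevodsky's idempotent $\tilde C$, the cofibre of $\check C(P)_+\to S^0$, where $\check C(P)$ is the \v Cech nerve. Let $H$ be the motivic cohomology spectrum with coefficients in $\mathbb F_{p^2}$, and put
\[
R=\tilde C\wedge\bigvee_{j\in\mathbb Z}\Sigma^{2j,j}H.
\]
This is an oriented commutative ring spectrum with an invertible class $\beta\in R^{2,1}(k)$.

The spectrum $R$ is not zero. Indeed, by duality the motivic homology groups $H_{i,0}(P^n)$ vanish for $i<0$. So $H_{0,0}(\check C(P))$ is a quotient of $\mathrm{CH}_0(P)\otimes\mathbb F_{p^2}$, and the degree map from it to $H_{0,0}(k)$ is zero.

Put $E=\Phi_*R$. For $W$ of rank $n$ on $Y\in\Sm$ we have $E^0(Y;\overline W)=R^{2n,n}(\Th(W^G))$, compatibly with products. Let $W_V$ be the $V$-isotypic summand of $W$ over $Y^G$. For $\lambda\in\mathbb F_{p^2}^\times$ define, on each component of $Y^G$,
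\[
th_\lambda(W)=\lambda^{(\rk W_V)/v}\,\beta^{\,n-\rk W^G}\,th^R(W^G).
\]
This makes sense. If $V$ is irreducible over the residue field of some point of the component, then $v$ divides $\rk W_V$. Otherwise the smooth scheme $P$ has sections Nisnevich locally over the component, so that $R$ restricts to zero there.

The classes $th_\lambda$ are natural, normalized, multiplicative, and invertible on representations. By Lemma~\ref{schemes} and Theorem~\ref{main}, both with level $\infty$, they come from monoid homomorphisms $\varphi_\lambda\colon\MGL\to E$. In ranks below $v$ they do not depend on $\lambda$, so by Claim~\ref{limits} neither does $\rho_d(\varphi_\lambda)$. But $th_\lambda(V)=\lambda\beta^v$, so the $\varphi_\lambda$ are distinct. This proves the Claim.

Now assume (2). The algebra $\End_G(V)$ of a representation is separable, since linear reductivity persists under field extension. So every irreducible representation over $\bar k$ is defined over a finite separable extension of $k$, and Claim~\ref{counter} gives $d(G_{\bar k})\le d$. It follows that $D=G^\circ$ is of multiplicative type. In characteristic zero it is a connected reductive group with irreducible representations of bounded dimension, hence a torus. In positive characteristic this is Nagata's theorem \cite[IV, \S3, 3.6]{DG}.

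Next we find a finite Galois extension $k''/k$ over which all irreducible representations are absolutely irreducible. By \cite[Thm.~1.1]{Br} there is a finite subgroup scheme $F$ with $G=D\cdot F$. Choose $k''$ so that $D$ is diagonalizable, $G/D$ is constant, and the preimages in $F$ of the subgroups of $G/D$ have split semisimple group algebras. This is possible because these finitely many preimages are linearly reductive.

Let $V$ be irreducible over $k''$, with a non-zero $D$-weight space $V_\chi$. By Clifford theory $V_\chi$ generates $V$ and is irreducible under the stabilizer $G_\chi$. As $D$ acts on it by scalars, it is irreducible under $F\cap G_\chi$. Thus $\End_G(V)\subset\End_{F\cap G_\chi}(V_\chi)=k''$, as required.

For a prime $p$, let $k_p$ be the fixed field of a Sylow $p$-subgroup of $\mathrm{Gal}(k''/k)$. Let $V$ be an irreducible representation over $k_p$. The division algebra $\End_G(V)$ becomes a product of matrix algebras over $k''$, so its dimension over $k_p$ is a power of $p$. It therefore remains a division algebra, and $V$ remains irreducible, over every extension of degree prime to $p$. Claim~\ref{counter} gives $\dim V\le d$. Hence $d(G_{k_p})\le d$ for all $p$. Since $[k_p:k]$ is prime to $p$, this proves (3).
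\end{proof}

Theorem~\ref{intro} follows from Theorems~\ref{main} and \ref{least}. For example, over $\mathbb C$ the least level is $2$ for the symmetric group $\Sigma_3$, and no finite level suffices for $\mathrm{SL}_2$. For the Weil restriction of $\mathbb G_m$ along a Galois extension of degree $n>1$, the least level is the largest prime power dividing $n$.

\end{document}
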